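\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\begin{document}

\title{On the Galois Groups of Trimmed Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bary-Soroker and Ben-Porath conjectured that the trimmed exponential $f_{n,m}=\sum_{j=n}^{m}x^{j-n}/j!$ is irreducible with Galois group $S_{m-n}$ whenever $m>n\geq1$. We prove this for all pairs $(n,m)$ outside a finite, effectively computable set.
\end{abstract}

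\maketitle

\section{Introduction}

For $f\in\QQ[x]$ of degree $k$, let $G_f\le S_k$ be its Galois group, acting on the roots. A typical polynomial has $G_f=S_k$, but confirming this for an explicit family is often hard. The model result is due to Schur \cite{Schur}: the Taylor polynomial $e_k(x)=\sum_{j=0}^kx^j/j!$ has group $A_k$ if $4\mid k$, and $S_k$ otherwise. Coleman \cite{Coleman} reproved it with Newton polygons.

Deleting the first $n$ terms as well gives the trimmed exponential
\[
f_{n,m}(x)=\sum_{j=n}^m\frac{x^{j-n}}{j!}.
\]
Bary-Soroker and Ben-Porath \cite{BB} proposed that the alternating group then disappears.

\begin{conjecture}\label{conj}
If $m>n\ge1$, then $f_{n,m}$ is irreducible and $G_{f_{n,m}}=S_{m-n}$.
\end{conjecture}

Their main theorem states that for almost all $m\le x$ this holds in the degrees $8\le m-n\le x^{o(1)}$. When $n$ is small compared with the degree, the possible factors were studied by Filaseta, Finch and Leidy \cite{FFL} and by Shorey and Tijdeman \cite{ST}. Recently Weinbaum \cite{Weinbaum}, answering a question of Katz and Rivin \cite{KR}, proved that for each fixed $n$ the conjecture holds for a set of $m$ of density one. We remove the restrictions on $n$ and on the degree, and reduce the exceptions to a finite set.

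\begin{thm}\label{main}
There is an effectively computable absolute constant $m_0$ such that for every $m\ge m_0$ and every $1\le n<m$, the polynomial $f_{n,m}$ is irreducible over $\QQ$ and
\[
G_{f_{n,m}}=S_{m-n}.
\]
\end{thm}

In the setting of \cite{BB}, where $m$ is uniform in $\{1,\dots,x\}$, we obtain
\[
\mathbb P\left(\forall\ 1\le k<m:\ G_{f_{m-k,m}}=S_k\right)=1-O(1/x).
\]
Theorem~\ref{main} reduces Conjecture~\ref{conj} to a finite check. We have not carried out that check, and the $m_0$ given by the proof would be far too large for it. The companion result of \cite{BB} on Laguerre polynomials is not treated here.

Newton polygons alone give little when the integers $n+1,\dots,m$ are smooth or nearly perfect powers, so we combine them with Diophantine approximation. For very large $m$ we apply Runge's method \cite{Runge} to tuples of roots; see \cite{Bombieri} for the general principle. Factors of small degree are excluded by Pad\'e approximants, used as for Euler's factorial series in \cite{MZ}, and by a version of Runge's method that is uniform in the degree. The zero estimate for the latter comes from the Mason--Stothers argument in characteristic $p$. Factors of large degree force many of the $n+j$ to be almost powers. We rule this out with linear forms in logarithms, following ideas of Loxton \cite{Loxton} and of Ramachandra and Shorey \cite{RS}.

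\section{Proof of Theorem~\ref{main}}

Here we deduce the theorem from five technical propositions, which are proved in Section~\ref{sec-proofs}. Throughout, $k=m-n$, $\ff mi=m(m-1)\cdots(m-i+1)$, and
\[
F(x)=m!\,f_{n,m}(x)=\sum_{i=0}^k\ff mi\,x^{k-i},\qquad G=G_F .
\]
By the Enestr\"om--Kakeya theorem, every root of $F$ satisfies $|\alpha|\le m$. Implied constants, and the threshold in ``$k$ is large'', are effective. They depend only on parameters declared to be fixed, and never on $n$. Terms $o(\cdot)$ refer to $k\to\infty$.

\begin{prop}\label{P-huge}
There is an absolute constant $C$ such that $G\ge A_k$ whenever $k\ge25$ and $\log m\ge k^C$.
\end{prop}

\begin{prop}\label{P-irr}
Fix $C$. If $k$ is large and $\log m\le k^C$, then $F$ is irreducible.
\end{prop}

\begin{prop}\label{P-alt}
Fix $C$. If $k$ is large and $\log m\le k^C$, then $G\ge A_k$.
\end{prop}

\begin{prop}\label{P-disc}
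If $k$ is large, then $\disc F$ is not a square.
\end{prop}

\begin{prop}\label{P-fixed}
For each $k\geq1$ there is an effectively computable $m(k)$ such that $G=S_k$ for $m\ge m(k)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C$ from Proposition~\ref{P-huge}. By Propositions \ref{P-huge}--\ref{P-disc} there is $k_0$ such that $F$ is irreducible and $G=S_k$ for all $k> k_0$ and all $n\ge1$. Put $m_0=\max_{k\le k_0}m(k)$.
\end{proof}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\section{Newton Polygons}

\subsection{Setting}
For a prime $p$, extend $v_p$ to $\overline\QQ$ and put
\[
V_j=v_p\big((n+1)\cdots(n+j)\big),\qquad 0\le j\le k.
\]
The coefficient of $x^j$ in $F$ has valuation $V_k-V_j$. Choose $j(p)\in[1,k]$ maximizing $v_p(n+j)$. As Erd\H os observed,
\begin{equation}\label{erdos}
v_p(n+j)\le v_p(j-j(p))\qquad\text{for } j\ne j(p).
\end{equation}
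For the same reason, any $r$ consecutive positive integers $N_1,\dots,N_r$ satisfy
\begin{equation}\label{block}
v_p(N_1\cdots N_r)-\max_iv_p(N_i)\le v_p((r-1)!)\le \frac r{p-1}.
\end{equation}
We write
\[
b_j=\prod_{p:\ j(p)\ne j}p^{v_p(n+j)}.
\]
By \eqref{erdos}, every prime power dividing $b_j$ is less than $k$.

\subsection{Basic Properties}
Let $j_0\le j_1$ be the least and the greatest index maximizing $V_j-\sigma j$. By the theory of Newton polygons, exactly $j_0$ roots of $F$ have valuation $>\sigma$, and exactly $j_1$ have valuation $\ge\sigma$. If $\sigma>0$, then every maximizer $j\ge1$ has $p\mid n+j$.

\begin{lem}\label{NP}
\begin{enumerate}
\item[(a)] A root of positive valuation has valuation at least $1/p$.
\item[(b)] The denominator of the valuation of a root is at most the degree of the root, and divides the order of the decomposition group at $p$.
\item[(c)] If $n+j$ is the only multiple of $p$ in $(n,m]$ and $e=v_p(n+j)$, then $j$ roots have valuation $e/j$ and the others have valuation $0$.
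\item[(d)] If $n+j$ and $n+j+p$ are the only multiples of $p$ in $(n,m]$, with valuations $e,e'$ such that $e'/p\le e/j$, then some root has valuation $e'/p$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $p\mid n+j_1$ gives $V_{j_1}-V_{j_0}\ge(j_1-j_0)/p$. In (b), the denominator divides the ramification index. Parts (c) and (d) are read off from the polygon.
\end{proof}

\begin{lem}\label{disc}
Suppose that $p\nmid n$, and that $j$ is the unique maximizer of $V_j-\sigma j$ for $\sigma=V_k/(k+1)$. Then
\[
v_p(\disc F)=(j-1)V_k+(k+1)(V_k-V_j).
\]
In particular, $v_p(\disc F)=(j-1)e$ in the case of Lemma~\ref{NP}(c), if $p\nmid n$.
\end{lem}

\begin{proof}
Let $N=n(n+1)\cdots m$, so that $v_p(N)=V_k$. Comparing coefficients gives $xF'+(n-x)F=N-x^{k+1}$. Hence $\disc F=\pm F(0)^{-1}\prod_\alpha(N-\alpha^{k+1})$. Each of the $j$ roots with $v_p(\alpha)>\sigma$ contributes $V_k$ to the valuation of the product. Each other root has $v_p(\alpha)<\sigma$ and contributes $(k+1)v_p(\alpha)$. The valuations of these other roots add up to $V_k-V_j$.
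\end{proof}

\subsection{Pad\'e Approximants}

\begin{lem}\label{pade}
If $k$ is large, every irreducible factor of $F$ has degree $d>k/\log^2m$.
\end{lem}

\begin{proof}
Let $g$ be a monic irreducible factor with $d\log^2m\le k$, and let $\alpha$ be a root of $g$. Let $\mathcal M$ be the linear functional with $\mathcal M(x^i)=\ff mi$, and let $U=\sum_{i=0}^m\ff mi x^{-i-1}$. Put
\[
Q_r=\sum_{a=0}^r(-1)^a\binom ra\ff{(m-r+a)}a x^{r-a},
\]
and let $P_r$ be the polynomial part of $Q_rU$:
\begin{equation}\label{Pr}
P_r=\sum_{a+i+l=r-1}(-1)^a\binom ra\ff{(m-r+a)}a\,\ff mi\,x^l .
\end{equation}
Then $Q_rU-P_r=\sum_{i\geq0}\mathcal M(x^iQ_r)x^{-i-1}$, where
\[
\mathcal M(x^iQ_r)=\ff mr\sum_{a=0}^r(-1)^a\binom ra\ff{(m-r+a)}i .
\]
This $r$-th difference vanishes for $i<r$, and equals $(-1)^r\ff mr\,\ff ir\,\ff{(m-r)}{i-r}$ for $i\ge r$. It follows that $P_{r+1}Q_r-P_rQ_{r+1}=(-1)^rr!\,\ff mr\ne0$. So we may choose $r\in\{\lfloor k/2\rfloor-1,\lfloor k/2\rfloor\}$ with $P_r(\alpha)\ne0$.

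As $F(\alpha)=0$, we have $U(\alpha)=\sum_{i>k}\ff mi\alpha^{-i-1}$, and $r!\,\ff mr$ divides $\ff mi$ for $i\ge2r$. Therefore $P_r(\alpha)\in r!\,\ff mr\,\ZZ[\alpha,1/\alpha]$. In particular,
\[
v_p(P_r(\alpha))\ge v_p(r!)+v_p(\ff mr)\qquad\text{if }v_p(\alpha)=0.
\]
If $v_p(\alpha)>0$, then \eqref{Pr} and Lemma~\ref{NP}(a) give $v_p(P_r(\alpha))\ge r/p-3$. By \eqref{block}, in either case
\[
v_p(P_r(\alpha))\ge v_p(\ff mr)-\frac r{p(p-1)}-\frac{4\log m}{\log p}\qquad\text{if }p\mid g(0).
\]
These bounds hold for every conjugate of $\alpha$, and so does $|P_r(\alpha)|\le r2^rm^r$.

Since $|g(0)|\le m^d$, the integer $g(0)$ has at most $2d\log m$ prime divisors, and $\sum_{p\mid g(0)}\log p/(p-1)\le\log(d\log m)+O(1)$. Also $\ff mr\ge(m/2)^r$. Comparing the size of the norm of $P_r(\alpha)$ with its factorization, we get
\[
r\log m\ge r\log m+r\log r-r\log(d\log m)-8d\log^2m-O(r).
\]
Hence $k\ll d\log m\le k/\log m$, which is false for large $k$.
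\end{proof}

\section{Prime Factors of Consecutive Integers}

\subsection{Known Results}
Besides the Brun--Titchmarsh inequality, we use the following.

\smallskip
\noindent(R1) Huxley \cite{Huxley}: $\pi(x)-\pi(x-y)\asymp y/\log x$ for large $x$ and $x^{0.6}\le y\le x$.

\smallskip
\noindent(R2) Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[\S1.3]{MRSTT}: let $I\subseteq[P,2P]$ be an interval, $i\in\{1,2\}$, and $|N|\le\exp((\log P)^{1.3})$. For smooth $1$-periodic $W$ and any fixed $A$,
\[
\sum_{p\in I}W(N/p^i)=\int_IW(N/x^i)\frac{dx}{\log x}+O\big(\|W\|_{C^3}P(\log P)^{-A}\big).
\]
We take $W$ to be a bump function on an arc of $\mathbb R/\ZZ$ of length at least $(\log P)^{-O(1)}$. If $N/x^i$ lies in the middle third of the arc for a set of $x\in I$ of measure at least $P(\log P)^{-O(1)}$, then $N/p^i$ lies in the arc for at least $P(\log P)^{-O(1)}$ primes $p\in I$.

\smallskip
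\noindent(R3) Jutila \cite{Jutila}: for fixed $\epsilon>0$ there is $\theta>0$ such that $\sum_{p\le y}e^{2\pi ix/p}\ll y^{1-\theta}$ for $x^\epsilon\le y\le x^{1-\epsilon}$.

\smallskip
\noindent(R4) Erd\H os's multiplication table theorem: as $\min(X,Y)\to\infty$, there are $o(XY)$ distinct products $ab$ with $a\le X$, $b\le Y$. (Apply the Tur\'an--Kubilius inequality to the number of prime factors up to $\min(X,Y)$, counted with multiplicity.)

\smallskip
\noindent(R5) Filaseta, Laishram and Saradha \cite{FLS}: for $c\in\{1,2\}$, the equation
\[
N(N+c)\cdots(N+(r-1)c)=by^2
\]
has finitely many, effectively computable, solutions in positive integers with $\gcd(N,c)=1$, $r\ge3$, $N\ge3r$, and all prime factors of $b$ at most $3r$.

\smallskip
\noindent(R6) Gaudron \cite[Th\'eor\`eme 2.1]{Gaudron}, with $h$ the logarithmic Weil height. Let $\gamma_1,\dots,\gamma_N$ be positive rationals. Let $\mathcal L_1,\dots,\mathcal L_s$ be $\QQ$-linearly independent numbers, each a linear form in the $\log\gamma_i$ with integer coefficients of size at most $B\ge e$. Let $E\ge e$, $a_i\ge\max(h(\gamma_i),E|\log\gamma_i|)$, and $\mathfrak a=1+\log(4+\sum a_i)/\log E$. Then
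\[
-\log\max_i|\mathcal L_i|\ll_N\mathfrak a\,(\log B+\mathfrak a\log E)\prod_{i=1}^N\Big(1+\frac{a_i}{\log E}\Big)^{1/s}.
\]
The theorem also covers algebraic numbers, with polynomial dependence on the degree. Applied to a form in $\log\beta$ and $\log(-1)$, it gives
\begin{equation}\label{baker}
|\beta-\zeta|\ge\exp(-N^{O(1)})
\end{equation}
if $N\geq2$, $\beta$ has degree and height at most $N$, and $\zeta\ne\beta$ is a root of unity of order at most $e^N$.

\subsection{Almost Powers}

\begin{lem}\label{powers}
Fix $0<\delta\le1$ and $C,w\geq1$. There is $\eta>0$ such that the following holds for large $k$ and $k^{1/\eta}\le m\le\exp(k^C)$. Fewer than $k^\delta$ indices $j\in[1,k]$ admit a representation
\[
n+j=\beta\,p_1^{c_1}\cdots p_w^{c_w}\,y^\ell,
\]
with $\beta\in\QQ_{>0}$, primes $p_i\le k^2$, and integers $c_i\ge0$, $y,\ell\ge1$, such that either
\[
\textup{(a)}\ \ y=1,\ h(\beta)\le\eta\log m,\qquad\text{or}\qquad\textup{(b)}\ \ y\ge2,\ \ell\ge k^\delta(1+h(\beta)).
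\]
\end{lem}

\begin{proof}
In case (b), $h(\beta)\le\frac12\ell\log y$, so $\ell\log y\le2\log m$. In both cases $c_i\le3\log m$. Also $|\log((n+j)/(n+j'))|\le m^{-1/2}$ for all $j,j'\in[1,k]$.

Suppose that there are $s+1$ indices $j_0,\dots,j_s$ of type (b), where $s=\lceil2C/\delta\rceil$. The numbers $n+j_i$ are multiplicatively independent. Indeed, in a relation, the one whose exponent has the largest absolute value would divide the product of the others, and so would be at most $k^s$. Apply (R6) with $E=e$ to the $s$ forms $\log((n+j_i)/(n+j_0))$. Each index contributes
\[
\ll(1+h(\beta))(\log y)(\log k)^w\ll k^{-\delta}(\log m)(\log k)^w
\]
to $\prod(1+a_i)$, and $\mathfrak a,\log B\ll\log k$. Thus $\log m\ll(k^{-\delta}\log m)^{1+1/s}(\log k)^{O(1)}$. This is false, since $(\log m)^{1/s}\le k^{\delta/2}$.

Now suppose that there are $k^\delta/2$ indices of type (a), and put $\tau=\delta/(4w)$. By the pigeonhole principle, two of them, $j$ and $j'$, have
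\[
|\log(p_i/p_i')|\le k^{-2\tau},\qquad|c_i-c_i'|\le\eta\frac{\log m}{\log k}\qquad(1\le i\le w).
\]
Then
\[
0\neq\log\frac{n+j}{n+j'}=\sum_ic_i\log\frac{p_i}{p_i'}+\log\gamma,\qquad\gamma=\frac\beta{\beta'}\prod_i(p_i')^{c_i-c_i'}.
\]
Here $h(\gamma)\le(2w+2)\eta\log m$ and $|\log\gamma|\ll k^{-2\tau}\log m$. So (R6) applies with $s=1$, $E=k^\tau$, $a_i=2\log k$ for $p_i/p_i'$, and $(2w+2)\eta\log m$ for $\gamma$. Now $\mathfrak a\ll1$, and we obtain $\log m\ll\log k+\eta\log m$ with a constant independent of $\eta$. This is false for small $\eta$.
\end{proof}

For real $d\geq1$, put $\ell_j=j/\gcd(j,\lcm(1,\dots,\lfloor d\rfloor))$.

\begin{lem}\label{good}
Fix $\epsilon>0$. There is $\delta>0$ such that for large $k$ and $k^\epsilon\le d\le k/2$, the interval $I=(k-d,k]$ contains a set $J$ of integers with
\begin{enumerate}
\item[(a)] $|J|\gg d\log(k/d)/\log k$;
\item[(b)] $\ell_j\ge k^{1+\delta}/d$ for $j\in J$;
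\item[(c)] $\sum_{j\in J}\log b_j\ll k+|J|\log k\log\log k$.
\end{enumerate}
For $d=k/2$, we may take $J$ to be the set of primes in $I$.
\end{lem}

\begin{proof}
First let $d\le k^{0.9}$. Then (c) holds for any $J\subseteq I$, because
\[
\sum_{j\in I}\log b_j\le\sum_{q\le k}\Lambda(q)(d/q+1)\ll k.
\]
Put $\lambda(j)=\log(j/\ell_j)=\sum_{q\le d,\,q\mid j}\Lambda(q)$, so that $\sum_{j\in I}(\lambda(j)-\log d)=O(d)$. By (R3) and the Erd\H os--Tur\'an inequality, there is a fixed $\theta\in(0,1/20)$ with
\[
\sum_{p\le d}\big(\{x/p\}-\tfrac12\big)\log p\ll d^{1-\theta}\qquad(k^{0.95}\le x\le k).
\]
Let $r\le d^\theta$ be prime. Taking $x=k/r$ and $x=(k-d)/r$ gives
\[
\sum_{p\le d,\ p\ne r}\#\{j\in I:pr\mid j\}\log p=\frac dr(\log d+O(1)).
\]
Adding the term $q=r$ of $\lambda(j)$, we find
\[
\sum_{j\in I,\ r\mid j}(\lambda(j)-\log d)\ge\frac dr(\log r-O(1)).
\]
Multiply by $\log r$ and sum over $r$. As $\sum_{r\mid j}\log r\le\log k$, the positive parts of $\lambda(j)-\log d$ add up to $\gg d\log k$. The total is $O(d)$, so the same is true of the negative parts. Each of these is at most $\log k$. Hence $\gg d$ indices have $\lambda(j)\le\log d-2\delta\log k$ for a fixed $\delta>0$. They form $J$.

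Now let $d>k^{0.9}$. Let $J$ consist of the $a\ell\in I$ with $a\le k/(2d)$ and $\ell$ prime. Then $\ell>d$, which gives (b). For each $a$, the prime $\ell$ ranges over an interval of length $d/a\ge2Q$, where $Q=d^2/k$. So (R1) gives (a).

The prime powers $q>Q$ contribute at most $\sum_{Q<q\le k}\Lambda(q)(d/q+1)\ll k$ to (c). For $q\le Q$, the condition $q\mid n+a\ell$ confines $\ell$ to one class modulo $q/\gcd(q,a)$. By Brun--Titchmarsh, these $q$ contribute
\[
\ll\sum_{q\le Q}\frac{d\,\Lambda(q)}{q\log(2Q/q)}\sum_{a\le k/2d}\frac{\gcd(q,a)}a
\ll d\log\frac kd\sum_{q\le Q}\frac{\Lambda(q)\tau(q)}{q\log(2Q/q)},
\]
where $\tau$ is the divisor function. The last sum is $O(\log\log k)$.
\end{proof}

\section{The Roots for Large $m$}

\subsection{Setting}
Let $K=k+1\ge3$. Let $\mathcal Z$ be the set of $K$-th roots of unity other than $1$. The cyclotomic Galois group $\Gamma=(\ZZ/K\ZZ)^\times$ acts on $\mathcal Z$. Put
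\[
\pi_i(t)=\prod_{0\le a<i}(1-at),\qquad\Phi(t,x)=\sum_{i=0}^k\pi_i(t)x^{k-i}.
\]
Then $F(mx)=m^k\Phi(1/m,x)$ and $\Phi(0,x)=(x^K-1)/(x-1)$. For $\zeta\in\mathcal Z$, let $\xi_\zeta(t)\in\QQ(\zeta)[[t]]$ be the root of $\Phi$ with constant term $\zeta$.

The number $\varrho=\partial_x\Phi(0,\zeta)$ divides $K$ in $\ZZ[\zeta]$. Solving $\varrho^{-2}\Phi(\varrho^2t,\zeta+\varrho y)=0$ for $y$ shows that $\xi_\zeta(K^2t)\in\ZZ[\zeta][[t]]$. For $|x-\zeta|=1/(2K)$ and $|t|\le K^{-6}$ we have $|\Phi(0,x)|>1/9$ and $|\Phi(t,x)-\Phi(0,x)|\le K^{-3}$. By Rouch\'e's theorem, $\xi_\zeta$ is holomorphic on $|t|\le K^{-6}$ and stays within $1/(2K)$ of $\zeta$.

So for $m\geq2K^6$ the roots of $F$ are the distinct numbers $\alpha_\zeta=m\xi_\zeta(1/m)$, and $\overline{\alpha_\zeta}=\alpha_{\bar\zeta}$. Through them, $G$ also acts on $\mathcal Z$.

Let $\phi\in\ZZ[t,x_1,\dots,x_s]$ have total degree at most $L$, and let $\|\phi\|$ be the sum of the absolute values of its coefficients. For $\bz=(\zeta_1,\dots,\zeta_s)$ write
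\[
\phi_\bz(t)=\phi(t,\xi_{\zeta_1}(t),\dots,\xi_{\zeta_s}(t))=\sum_{a\ge0}c_a(\bz)t^a.
\]
Then $c_a$ is $\Gamma$-equivariant, and
\begin{equation}\label{coef}
K^{2a}c_a(\bz)\in\ZZ[\bz],\qquad|c_a(\bz)|\le2^L\|\phi\|K^{6a}.
\end{equation}
The number $\gamma_\bz=m^L\phi_\bz(1/m)$ is a polynomial over $\ZZ$ in the $\alpha_{\zeta_i}$. It is thus an algebraic integer, its conjugates are the $\gamma_{g\bz}$ with $g\in G$, and $|\gamma_\bz|\le m^L\|\phi\|$.

The equation $c_a(\bz)=0$ imposes at most $[\QQ(\bz):\QQ]$ linear conditions on $\phi$. By taking traces, they can be written with integer coefficients of size $K^{O(a+L)}$. Suppose that a system of such equations, with $a\le T$ and $N$ unknowns, has a nonzero solution. Then Cramer's rule gives a nonzero integral solution with
\begin{equation}\label{cramer}
\log\|\phi\|\le(NTL\log K)^{O(1)}.
\end{equation}

\subsection{Tuples of Roots}

\begin{lem}\label{runge}
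For each $s$ there is $C_s$ with the following property. If $k\ge\max(s,2)$ and $\log m\ge k^{C_s}$, then on the set $\mathcal T$ of $s$-tuples of distinct elements of $\mathcal Z$, every $G$-orbit meets every $\Gamma$-orbit.
\end{lem}

\begin{proof}
First regard $m$ as a variable. At $m=i\in\{0,\dots,k-1\}$, the polynomial $F$ becomes $i!\,x^{k-i}e_i(x)$, and its constant term has a simple zero. Since $e_i$ is separable and $e_i(0)\ne0$, the inertia group is generated by a $(k-i)$-cycle. Taking $i=0,1,k-2$, we see that $\Phi$ has group $S_k$ over $\mathbb C(t)$.

Suppose that a $G$-orbit $\mathcal O$ misses a $\Gamma$-orbit $Z$. Let $M=|\mathcal T|$ and $L=skM$. Consider combinations $\phi$ of the $M(L-sk+1)$ monomials
\[
t^ax_1^{a_1}\cdots x_s^{a_s},\qquad a\le L-sk,\quad a_i\le k-i.
\]
As the generic group is $S_k$, a nonzero $\phi$ has $\phi_\bz\ne0$ for all $\bz\in\mathcal T$. Require that $c_a(\bz)=0$ for $a\le L$ and $\bz\in\mathcal T\setminus Z$. These are at most $(M-1)(L+1)$ conditions, fewer than the unknowns. So there is a solution $\phi\ne0$ with $\log\|\phi\|\le k^{O_s(1)}$.

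If $C_s$ is large, \eqref{coef} gives $|\gamma_\bz|<1$ for all $\bz\in\mathcal O$. Hence these $\gamma_\bz$ vanish. Thus $1/m$ is a root of $\prod_{\bz\in\mathcal T}\phi_\bz(t)$, and so $m$ divides the leading coefficient of this nonzero polynomial in $\ZZ[t]$. Its degree is at most $LM$, because $\prod\gamma_\bz$ is a polynomial in the variable $m$. By \eqref{coef}, its coefficients are at most $\exp(k^{O_s(1)})$. This is a contradiction for large $C_s$.
\end{proof}

\subsection{A Zero Estimate}
To work with auxiliary polynomials of degree much smaller than $k$, we let $\zeta$ become a variable $z$. Put $\mathcal A=\ZZ[1/K][z,1/z,1/(z-1)]$.

\begin{lem}\label{universal}
There are $\Theta(t,z),X(t,z)\in\mathcal A[[t]]$ with these properties.
\begin{enumerate}
\item[(a)] $X(0,z)=z$, $\Theta(t,X(t,z))=z^{-K}$, and $X(t,\zeta)=\xi_\zeta(t)$ for $\zeta\in\mathcal Z$.
\item[(b)] The coefficient of $t^a$ in $X$ is $(z-1)^{-3a}$ times a polynomial of degree at most $3a+1$.
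\item[(c)] Modulo a prime $p\nmid K$ we have $\Theta=\pi_K(t)z^{-K}U_K/U_0$. Here the $U_c\in\FF_p[t,z]$ have degree less than $p$ in each variable, and $U_c(0,z)=(z-1)^{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c\in\ZZ$ let $W_c=\sum_{i\ge0}z^{-i}\prod_{0\le a<i}(1-(c+a)t)$. Then
\[
(z-1)W_c=z-t(c-z\partial_z)W_c.
\]
With $w=1/(z-1)$ and $W_c=(1+w)T_c$, this reads
\[
T_c=1-tw\big(c+w+w(1+w)\partial_w\big)T_c.
\]
So $T_c\in1+t\ZZ[w][[t]]$, and its coefficient of $t^a$ has degree at most $2a$. The series $R(t,w)=(\pi_KT_K/T_0)^{1/K}$ has the same properties, over $\ZZ[1/K]$. Put
\[
\Theta=(R/z)^K=\pi_Kz^{-K}W_K/W_0.
\]
Then $\Phi(t,z)=z^k(W_0-\pi_Kz^{-K}W_K)=z^kW_0(1-\Theta)$.

Solve $Y=(1+w)\big(R(t,w/(1+Y))-1\big)$ by iteration, starting from $Y=0$. By induction, the coefficient of $t^a$ in $Y$ is a polynomial in $w$ of degree at most $3a$. The series $X=z+(z-1)Y$ satisfies $X=zR(t,1/(X-1))$. This gives (a) and (b).

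Modulo $p$, any $p$ consecutive factors $1-at$ have product $1-t^{p-1}$. Hence $W_c=zU_c/(z^p-1+t^{p-1})$, with $U_c=\sum_{i<p}z^{p-1-i}\prod_{0\le a<i}(1-(c+a)t)$. This gives (c).
\end{proof}

\begin{lem}\label{zero}
Fix $\epsilon>0$. Let $k$ be large and $k^\epsilon\le L\le k^{1/10}$. Let $\phi\in\ZZ[t,x,y]$ be nonzero of total degree at most $L$. Then
\begin{enumerate}
\item[(a)] $\ord_t\phi(t,X(t,z),X(t,1/z))\le L^6$;
\item[(b)] if $\phi=\phi(t,y)$, then $\ord_t\phi(t,\xi_\zeta(t))\le L^6$ for each $\zeta\in\mathcal Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By (R2), there is a prime $p\in[L^3,2L^3]$ with $p\nmid K$ and $\{2K/p^2\}\in(\frac14,\frac34)$. Assume that $\phi$ is primitive. Reduction modulo a prime above $p$ does not decrease the order, so we work over $\Omega=\overline{\FF_p(z)}$.

The substitution $z\mapsto X(t,z)$ is an automorphism of $\mathcal A[[t]]$ which preserves $\ord_t$. In case (a) we apply its inverse, which replaces $X(t,z)$ by $z$. In both cases we must then bound $\nu=\ord_t\psi(t,y(t))$, where $\psi\in\Omega[t,y]$ is nonzero of degree at most $L$. The series $y(t)\in\Omega[[t]]$ has $y(0)\ne0,1$ and satisfies
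\[
\Theta(t,z)\Theta(t,y(t))=1\ \text{ in case (a)},\qquad\Theta(t,y(t))^2=1\ \text{ in case (b)}.
\]

Factor $\psi$ over an algebraic closure of $\Omega((t))$. By Gauss's lemma, either $\nu\le L$, or $\psi$ has a root $y_1$ with
\[
\rho=\ord_t(y(t)-y_1)\ge(\nu-L)/L>0.
\]
In the second case let $\mathcal K=\Omega(t,y_1)$. This function field has genus at most $L^2$, and each of $t,y_1$ has at most $L$ poles, counted with multiplicity. Put $x_1=z$ in case (a), and $x_1=y_1$ in case (b). By Lemma~\ref{universal}(c),
\[
f=\Theta(t,x_1)\Theta(t,y_1)=\pi_K(t)^2(x_1y_1)^{-K}f_0\in\mathcal K^\times,
\]
where $f_0$ has $O(pL)$ zeros and poles, counted with multiplicity. The values of the $U_c$ involved have order $0$, so $\ord_t(f-1)\ge\rho$.

We claim that $f$ is not a $p$-th power. Since $p>L$, the extension $\mathcal K/\Omega(t)$ is separable, and by Riemann--Hurwitz it has $O(L^2)$ ramified places. So for at least $p/2$ elements $b\in\FF_p^\times$ there is an unramified place above $t=1/b$ at which $x_1y_1$ is a unit. At one of these places $f_0$ has order $O(L)$, while $\pi_K$ has order $K/p+O(1)$. So $f$ has order $2K/p+O(L)$ there. By the choice of $p$, this is not a multiple of $p$.

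Thus $df/f\ne0$. Its poles are simple and lie at the zeros and poles of $f$. There are $O(pL)$ such places, because $\pi_K$ has fewer than $p$ distinct zeros. Hence every zero of $df/f$, and so every zero of $f-1$, has order $O(pL+L^2)$. It follows that $\rho\ll pL$ and $\nu\ll L^5$.
\end{proof}

\subsection{Factors of Small Degree}

\begin{lem}\label{small}
There is an absolute $\epsilon>0$ such that, for large $k$, the polynomial $F$ has no irreducible factor of degree at most $k^\epsilon$.
\end{lem}

\begin{proof}
Let $\Delta=\lceil k^\epsilon\rceil$. The exponents $O(1)$ below are absolute, so for small $\epsilon$ every quantity $\Delta^{O(1)}$ is less than $k^{1/10}$. Suppose that $F$ has a root of degree at most $k^\epsilon$. By Lemma~\ref{pade}, $\log m>k^{1/3}$. So the root is some $\alpha_\zeta$. Put $\bz=(\zeta,\bar\zeta)$.

For $\phi\in\ZZ[t,x,y]$ of degree at most $L$, let $B_a(z)$ be the coefficient of $t^a$ in $\phi(t,X(t,z),X(t,1/z))$, multiplied by $K^{2a+1}z^L(z-1)^{3a+1}$. By Lemma~\ref{universal}(b), $B_a$ is a polynomial of degree at most $3a+2L+1$ with $B_a(1)=0$. Its values on $\mathcal Z$ are controlled by \eqref{coef}. If $3a+2L+1\le k$, Fourier inversion on the $K$-th roots of unity gives
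\begin{equation}\label{Ba}
B_a\in\ZZ[z],\qquad\|B_a\|\le\|\phi\|K^{O(a+L)}.
\end{equation}

We construct $\phi$ such that $\nu=\ord_t\phi_\bz$ satisfies
\begin{equation}\label{goal}
\nu\ge2\Delta^2L,\qquad L,\ \nu,\ \log\|\phi\|\le\Delta^{O(1)}.
\end{equation}
First take $L=\Delta^5$, and require $B_a=0$ for $a<2\Delta^2L$. These are $O(\Delta^{14})$ equations in at least $\Delta^{15}/6$ unknowns. By \eqref{Ba} and Cramer's rule, there is a solution $\phi\ne0$ with $\log\|\phi\|\le\Delta^{O(1)}$. By Lemma~\ref{zero}(a), the first nonzero $B_a$ has $a\le\Delta^{30}$. If it does not vanish at $\zeta$, then \eqref{goal} holds.

Otherwise $[\QQ(\zeta):\QQ]\le4\Delta^{30}$. We then start again with $L=\Delta^{33}$ and $\phi\in\ZZ[t,y]$, and require $c_a(\bz)=0$ for $a<2\Delta^2L$. These are at most $8\Delta^{32}L$ conditions on at least $L^2/2$ unknowns. Now \eqref{goal} follows from \eqref{cramer} and Lemma~\ref{zero}(b).

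In either case $B_\nu(\zeta)\ne0$. By \eqref{Ba}, the roots of $B_\nu$ have degree and height at most $\Delta^{O(1)}$. Applying \eqref{baker} to each gives $|c_\nu(\bz)|\ge\exp(-\Delta^{O(1)})$. Since $\log m>k^{1/3}$, it follows from \eqref{coef} that the term $c_\nu m^{-\nu}$ dominates $\phi_\bz(1/m)$, and that
\[
0<|\gamma_\bz|<m^{L+1-\nu}.
\]
But $\gamma_\bz\in\QQ(\alpha_\zeta,\overline{\alpha_\zeta})$ has degree at most $\Delta^2$, and its conjugates are at most $m^{L+1}$ in absolute value. So its norm is a nonzero integer of size at most $m^{(L+1)\Delta^2-\nu}<1$, a contradiction.
\end{proof}

\section{Proof of the Technical Propositions}\label{sec-proofs}

\begin{proof}[Proof of Proposition~\ref{P-huge}]
Apply Lemma~\ref{runge} with $s=8$. The tuples of the form $(\zeta_1,\dots,\zeta_4,\bar\zeta_1,\dots,\bar\zeta_4)$ make up a nonempty $\Gamma$-stable subset of $\mathcal T$. So every $G$-orbit contains one of them. Complex conjugation lies in $G$ and exchanges the two halves of such a tuple. Hence any two disjoint $4$-tuples lie in the same $G$-orbit. Any two $4$-tuples are both disjoint from a third, so $G$ is $4$-transitive. By the classification of finite simple groups, a $4$-transitive group of degree $k\ge25$ contains $A_k$ \cite[\S7.3]{DM}.
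\end{proof}

\subsection{Irreducibility}
Put $u=\log m/\log k$ and $H=k/\log^3k$.

\begin{lem}\label{moderate}
Let $k$ be large and $u\le(\log k)^{1/4}$.
\begin{enumerate}
\item[(a)] If $n\le k^{1.1}$, there is a prime $q\in(m-H,m)$, and $q-n$ roots have $q$-adic valuation $1/(q-n)$.
\item[(b)] If $n>k^{1.1}$, there is a prime $p\in(k-H,k-H/2)$ for which the valuation of some root has denominator $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (R1) and Lemma~\ref{NP}(c). In (b), $n/x$ runs through many periods as $x$ crosses the interval. So by (R2) we can choose $p$ with $0<\{-n/p\}<H/(2k)$. The multiples of $p$ in $(n,m]$ are then $n+j$ and $n+j+p$, with $j<H/2$. Their valuations $e,e'$ satisfy $1\le e'\le\log k<p/j$. Apply Lemma~\ref{NP}(d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-irr}]
Suppose that $F$ has a monic irreducible factor $g$ of degree $d\le k/2$. If $u\le(\log k)^{1/4}$, then $d>H$ by Lemma~\ref{pade}, while Lemma~\ref{moderate} gives an irreducible factor of degree greater than $k-H$. This is impossible, so $u>(\log k)^{1/4}$. By Lemma~\ref{small}, $d>k^\epsilon$.

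Put $A=1/\epsilon$, $D=\lceil(2A+2)d\rceil$, and $I=(k-d,k]$. Call a prime \emph{exceptional} if it is at most $D$ or divides a positive integer in $(k-D,k]$. If $D<k$, the exceptional primes greater than $D$ divide $\binom kD\le(ek/D)^D$. So in all cases
\begin{equation}\label{exc}
\#\{\text{exceptional primes}\}\ll d\log(k/d)/\log k.
\end{equation}
Call $p$ \emph{regular} if it is not exceptional and divides $n+j$ for some $j\in I$. As $p>d$, this $j$ is unique.

\smallskip
\noindent\emph{Claim. If $p$ is regular, then $V_{j(p)}/j(p)$ is positive and has denominator at most $d$.}
\smallskip

Modulo $p$, the polynomial $F$ is divisible by $x^j$, and $j>\deg(F/g)$. So $g$ has a root of valuation $\sigma>0$. The denominator of $\sigma$ is at most $d$, so $\sigma\ge1/d\geq2/(p-1)$. Let $i\ge1$ maximize $V_i-\sigma i$. Then $p\mid n+i$ and $V_i\ge i/d$.

If $i>j(p)$, then \eqref{erdos} gives $V_i-V_{j(p)}\le v_p((i-j(p))!)<\sigma(i-j(p))$, contrary to maximality. Suppose that $i<j(p)$. Then $i\notin I$, since otherwise $i$ and $j(p)$ would both equal $j$. Moreover, \eqref{erdos} and \eqref{block} give $V_i\le A+i/(2d)$, so $i\le2Ad$. But then $p$ divides the positive integer $j-i>k-D$, and is exceptional. Hence $i=j(p)$. There are at least two maximizers, so they are $0$ and $j(p)$. Thus $\sigma=V_{j(p)}/j(p)$, which proves the claim.

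For regular $p$, write $V_{j(p)}=e_p+f_p$ with $e_p=v_p(n+j(p))$. By \eqref{block} and the claim,
\begin{equation}\label{ef}
0\le f_p\le v_p((j(p)-1)!)\le\frac{j(p)}{2d}\le e_p\le Au.
\end{equation}

\smallskip
\noindent\emph{Case 1: $4Aud\le k$.} By the claim and \eqref{ef}, $j(p)$ is the product of an integer at most $d$ and an integer at most $2Au$. In particular, $j(p)\le k/2$ lies outside $I$. By (R4), $j(p)$ takes only $o(du)$ values as $p$ runs over the regular primes.

Fix $\theta>0$. A regular prime with $j(p)\le\theta du$ divides a positive integer in $(k-d-\theta du,k]$. There are $O(d+\theta du)$ such primes, as each exceeds $k^\epsilon$. If $j(p)>\theta du$, then $p^{e_p}>m^{\epsilon\theta/2}$ by \eqref{ef}, so at most $2A/\theta$ primes share this value of $j(p)$. As $\theta$ is arbitrary and $u\to\infty$, there are $o(du)$ regular primes. With \eqref{exc}, the product $\prod_{j\in I}(n+j)$ has $o(du)$ prime divisors. Therefore
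\[
\sum_{j\in I}\log b_j\le\sum_{q\le k}\Lambda(q)\frac dq+o(du)\log k=o(d\log m).
\]
For $j\in I$, the quotient $(n+j)/b_j$ is composed of the exceptional primes with $j(p)=j$. By \eqref{exc}, at least half of the $j\in I$ have both $O(1)$ such primes and $\log b_j=o(\log m)$. This contradicts Lemma~\ref{powers}.

\smallskip
\noindent\emph{Case 2: $4Aud>k$.} Take $J$ and $\delta$ from Lemma~\ref{good}. If $p$ is regular and $j(p)=j$, then $\ell_j\mid e_p+f_p$ by the claim. So for $j\in J$,
\[
n+j=\frac{b_j}{b_j'}\,y_j^{\ell_j}\prod_{\substack{p\text{ exceptional}\\ j(p)=j}}p^{v_p(n+j)},
\qquad b_j'=\prod p^{f_p},\quad y_j=\prod p^{(e_p+f_p)/\ell_j},
\]
where the last two products run over the regular $p$ with $j(p)=j$. By \eqref{ef}, $\prod_jb_j'$ divides $k!$. By \eqref{exc} and Lemma~\ref{good}, at least half of the $j\in J$ have $O(1)$ exceptional primes in this formula and satisfy
\[
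\log b_j'\ll\frac kd\log^2k,\qquad\log b_j\ll\Big(\frac{k/d}{\log(k/d)}+\log\log k\Big)\log k.
\]
Since $2\le k/d\ll u$ and $u>(\log k)^{1/4}$, the second bound is $o(\log m)$.

Put $\beta=b_j/b_j'$. If $y_j=1$, then $b_j'=1$ and $h(\beta)=o(\log m)$. If $y_j\ge2$, then $\ell_j\ge k^{1+\delta}/d\ge k^{\delta/2}(1+h(\beta))$. As $|J|/2>k^{\epsilon/2}$, this again contradicts Lemma~\ref{powers}.
\end{proof}

\subsection{Large Galois Group}
By Jordan's theorem \cite[Theorem 3.3E]{DM}, a primitive group of degree $k$ containing a $p$-cycle, with $p\le k-3$ prime, contains $A_k$. In particular, this holds for a transitive group whose order is divisible by a prime in $(k/2,k-3]$.

\begin{proof}[Proof of Proposition~\ref{P-alt}]
By Proposition~\ref{P-irr}, $G$ is transitive. We may assume that no prime in $(k/2,k-3]$ divides $|G|$.

Suppose that $u>(\log k)^{1/4}$, and let $j\in(k/2,k-3]$ be prime. By Lemma~\ref{NP}(b),(c), we have $j\mid v_p(n+j)$ for every prime $p>k$. Hence
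\[
n+j=b_j\,y_j^j\prod_{p\le k,\ j(p)=j}p^{v_p(n+j)}.
\]
There are $\gg\pi(k)$ such $j$. By Lemma~\ref{good} with $d=k/2$, at least half of them have $O(1)$ primes in the product and $\log b_j\ll\log k\log\log k=o(\log m)$. This contradicts Lemma~\ref{powers}. So $u\le(\log k)^{1/4}$, and Lemma~\ref{moderate}(b) shows that $n\le k^{1.1}$.

Suppose that $n\ge k/4$, and let $a\ge1$ be an integer with $|a-2n/k|\le1/2$. The interval
\[
\max(k/2,n/a)<p\le m/(a+1)
\]
has length at least $k/(4a+4)\gg k^{0.9}$ and lies below $7k/8$. By (R1) it contains a prime $p$. The multiples of $p$ in $(n,m]$ are $ap$ and $(a+1)p$, and $p^2>m$. By Lemma~\ref{NP}(b),(d), $p$ divides $|G|$, contrary to our assumption.

So $n<k/4$, and we argue as Weinbaum does for fixed $n$ \cite[\S3]{Weinbaum}. Take a prime $p\in(0.45k,0.5k)$. Then $p-n$ roots have valuation $1/(p-n)$, $p$ roots have valuation $1/p$, and $m-2p<p$ roots have valuation $0$. The decomposition group preserves these three sets and has order divisible by $p$, so it contains a $p$-cycle. If $G$ is imprimitive, the support of this cycle lies in one block. There are then two blocks, of size $k/2$.

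Take $q$ from Lemma~\ref{moderate}(a). Modulo $q$ we have $F=(m-q)!\,x^{q-n}e_{m-q}(x)$, and $e_{m-q}$ is separable. So the inertia group at $q$ fixes $m-q\ge1$ roots and is transitive on the other $q-n>k/2$. The first property forces it to preserve both blocks, and the second forbids this. Hence $G$ is primitive, and $G\ge A_k$.
\end{proof}

\subsection{The Discriminant}

\begin{lem}\label{odd}
Apart from an effectively computable finite set of pairs $(n,k)$, if $k\ge6$ and $n\ge3k$, then $\disc F$ is not a square.
\end{lem}

\begin{proof}
Let $r=\lfloor k/2\rfloor$. Apply (R5) to $(n+2)(n+4)\cdots(n+2r)$, after dividing each factor by $2$ if $n$ is even. We obtain an even $j\le k$ and a prime $p>k$ with $v_p(n+j)$ odd. This $p$ divides no other integer in $[n,m]$. By Lemma~\ref{disc}, $v_p(\disc F)$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-disc}]
By Lemma~\ref{odd} we may assume that $n<3k$, that is, $m/n>4/3$. We find a prime $p\nmid n$ with $v_p(\disc F)$ odd. Write $\sigma=V_k/(k+1)$.

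If $n$ is odd, take a prime $p\in(\max(n,m/2),m]$. By Lemma~\ref{disc}, $v_p(\disc F)=p-n-1$ is odd. (This case appears in \cite{Weinbaum}.)

Let $n$ be even and $n\ge3\sqrt m$. By (R2) with $N=m/2$, there is a prime $p\in(n/2,n)$ with $p\nmid k+1$ and $b=\lfloor m/p\rfloor$ even. As $p^2>m$, we have $V_{cp-n}=c-1$ for $2\le c\le b$, and $V_k=b-1$. The values of $V_j-\sigma j$ at $j=cp-n$ form an arithmetic progression with difference $1-\sigma p\ne0$. Its first term is positive, because $(b-1)(2p-n)\le bp-n\le k$. So there is a unique maximizer, and it is $2p-n$ or $bp-n$. In either case $j$ is even and $V_j,V_k$ are odd, so Lemma~\ref{disc} gives an odd valuation.

Finally let $n$ be even and $n<3\sqrt m$. Put $c=1$ if $k$ is even, and $c=2$ if $k$ is odd. Among the $x$ with $c+0.7<m/x^2<c+0.9$, choose an interval of length $\gg\sqrt m$ on which $n_1=\lfloor n/x\rfloor$ is constant. By (R2) with $N=m/2$, it contains a prime $p\nmid n$ such that $\{m/p\}>0.6$ and $\lfloor m/p\rfloor$ has any prescribed parity. Write
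\[
m=cp^2+r_1p+r_0,\qquad n=n_1p+n_0
\]
in base $p$. Then $V_k=c(p+1)+r_1-n_1$, and
\[
0<pV_k-(k+1)=cp-r_0+n_0-1<(c+0.4)p<(k+1)/p.
\]
Thus $1/p<\sigma<1/p+1/p^2$. For $l=l_2p^2+l_1p+l_0\le m$ in base $p$,
\[
v_p(l!)-\sigma l=l_2(p+1-\sigma p^2)+l_1(1-\sigma p)-\sigma l_0.
\]
This is largest exactly at $l=cp^2$. So the unique maximizer is $j=cp^2-n$, and $V_k-V_j=r_1$. By Lemma~\ref{disc}, $v_p(\disc F)$ is congruent modulo $2$ to $r_1$ if $k$ is even, and to $r_1-n_1$ if $k$ is odd. The parity of $r_1$ is at our disposal.
\end{proof}

\subsection{Fixed $k$}

\begin{proof}[Proof of Proposition~\ref{P-fixed}]
Let $k\ge2$ and let $m$ be large. Lemma~\ref{runge} with $s=k$ gives $S_k=G\Gamma$. The permutation $\iota:\zeta\mapsto\bar\zeta$ is nontrivial and lies in $G\cap\Gamma$. As $\Gamma$ is abelian, $G$ contains every conjugate of $\iota$ in $S_k$.

If $k\in\{2,3,5\}$, then $\Gamma=\{1,\iota\}\le G$, so $G=S_k$. If $k\ge6$, then $G\ge A_k$, and Lemma~\ref{odd} gives $G=S_k$.

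Let $k=4$. Then $G$ contains the Klein four-group, and $3$ divides $|G|$ because $|\Gamma|=4$. So $G\ge A_4$. Regard $\disc F$ as a polynomial in $m$. By the inertia computation in Lemma~\ref{runge}, it has zeros of odd order at $m=0$ and $m=2$. It is negative at $m=3$, where $F=x(x^3+3x^2+6x+6)$ has simple roots of which exactly two are real. It is positive for large $m$, where $F$ has no real root. So it has a third zero of odd order. By Baker's theorem on hyperelliptic equations \cite{Baker}, it is a square for only finitely many integers $m$, and these are effectively bounded.
\end{proof}

\end{document}
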